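# Frustration of Multipartite Entanglement: Fundamental Limits and State Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pure state of many $d$-level systems cannot be maximally entangled across all of its bipartitions. This frustration is commonly measured by the smallest possible purity, averaged over balanced cuts. We determine the asymptotic value of this minimum. For $n$ parties, $n$ even, it equals $(2-e^{-\Theta(n)})d^{-n/2}$, so no state improves on a Haar-random state by more than an exponentially small relative amount. The result follows from an inequality that also covers odd $n$, unbalanced cuts and mixed states. We then bound how well any state can approximate an absolutely maximally entangled state. For prime powers $d$ and even $n\ge d^4$, the smallest average trace distance from maximal mixedness is $d^{-2}+O(d^{-4})$, and the smallest average entropy deficit is $(2\ln d+O(1))/d^2$. A single stabilizer state attains all of these limits.

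## I. Introduction

A pure state is absolutely maximally entangled (AME) if every set of at most half of its parties is maximally mixed. Such states give optimal quantum codes and threshold secret sharing schemes [1], [2]. However, they exist only when the number of parties $n$ is small compared with the square of the local dimension $d$. For even $n$ one needs $n\le 2(d^2-1)$ [1], and for qubits only $n=2,3,5,6$ are possible [3].

In a large system the different cuts therefore compete. A Haar-random state is a natural compromise, since it misses maximal entanglement by a constant on every balanced cut [4], [5]. The question is how much of this loss can be removed by designing the state. Earlier work approaches it in two ways.

### A. Average Purity and Frustration

Scott [1] proposed the average subsystem purity as an entanglement measure. Facchi, Florio, Parisi and Pascazio [6] called its minimizers over balanced cuts maximally multipartite entangled states. The minimum $E_0$ was studied numerically and by statistical mechanics in [7]. For even $n$, the dimension bound and the Haar average give
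$$1\le d^{n/2}E_0<2 .$$
To our knowledge, the limit of this quantity has not been determined for any $d$.

The closest results that we know belong to coding theory and geometry. Linear programming bounds for binomial moments and for quantum error detection were developed in [8], [9], with asymptotics at the level of exponents. Cohn and de Courcy-Ireland [10] proved that random lattices minimize certain Gaussian energies in high dimension up to a factor $1+o(1)$. This is a Euclidean counterpart of our first theorem.

### B. Approximations of AME States

Approximately uniform states were studied in [11]. Zhang, Ning, Shi and Zhang [12] asked how many balanced cuts of a qubit state can be exactly maximally mixed. They obtained upper bounds from hypergraph Turán numbers and lower bounds from constructions. Neither exact nonexistence nor a purity bound gives an $n$-independent gap in trace distance or entropy, because excess purity may come from a vanishing part of the spectrum.

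Our contributions are as follows.

1) We prove that random states minimize the average purity up to an exponentially small relative error. In particular, $d^{\lfloor n/2\rfloor}E_0$ tends to $2$ along even $n$ and to $1+1/d$ along odd $n$.

2) We give lower bounds that do not vanish with $n$ for the fraction of imperfect cuts, the average trace distance and the average entropy deficit.

3) We show that Hermitian self-dual codes meet these three bounds to leading order in $d$.

*Organization:* Section II sets up the problem. Sections III and IV state the lower bounds, Section V gives the matching states, and Section VI evaluates the bounds. Section VII lists what remains open. The two main proofs are in the appendices.

*Notations:* We write $Q=d^2$, $x_+=\max(x,0)$ and $x\wedge y=\min(x,y)$. Functions act on Hermitian operators through their eigenvalues. The symbol $\tau$ is the trace divided by the dimension, and $[t^j]F$ is the coefficient of $t^j$ in $F$.

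## II. System Model

### A. States and Cuts

Let $d\ge2$ and let $\rho$ be a density operator on $(\mathbb C^d)^{\otimes n}$. Its reduction to a set $S$ of parties is $\rho_S$. The average purity at size $k$ is
$$p_k=\binom nk^{-1}\sum_{|S|=k}\operatorname{Tr}\rho_S^2 .$$
The trace distance from maximal mixedness and the entropy deficit are
$$\varepsilon(S)=\tfrac12\big\|\rho_S-d^{-|S|}I\big\|_1,\qquad \delta(S)=|S|\ln d+\operatorname{Tr}\rho_S\ln\rho_S .$$
The distance $\varepsilon(S)$ is nondecreasing in $S$, and Pinsker's inequality gives $\delta(S)\ge2\varepsilon(S)^2$.

### B. Problem Formulation

The first problem is to find
$$E_0(n,d)=\min_{\rho\text{ pure}}p_{\lfloor n/2\rfloor}.$$

For the second, let $n=2m\ge4$, let $\rho$ be pure, and let $S$ be a uniformly random $m$-subset. Define
$$\bar\beta=\mathbb P\big(\varepsilon(S)>0\big),\qquad \bar\varepsilon=\mathbb E\,\varepsilon(S),\qquad \bar\delta=\mathbb E\,\delta(S).$$
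Each of these vanishes exactly for AME states. We denote their minima over pure states by $\beta^*$, $\varepsilon^*$ and $\delta^*$.

### C. Preliminary Results

The first lemma restates the positivity of the quantum weight enumerators.

**Lemma 1** ([13], [14]). *There are $\alpha_j,\alpha_j'\ge0$ with $\alpha_0=1$ and $\alpha_0'=\operatorname{Tr}\rho^2$ such that, for $0\le k\le n$,*
$$d^kp_k=\sum_j\alpha_j\binom kj,\qquad d^kp_{n-k}=\sum_j\alpha'_j\binom kj. \tag{1}$$
*Consequently $p_l\le d^{|l-k|}p_k$ for all $k,l$.*

*Proof:* Let $g$ run over tensor products of the $Q$ Weyl (generalized Pauli) operators. Orthogonality and the twirling identity give
$$\sum_{\operatorname{supp}g\subseteq S}|\operatorname{Tr}g\rho|^2=d^{|S|}\operatorname{Tr}\rho_S^2,\qquad \sum_{\operatorname{supp}g\subseteq S}\operatorname{Tr}(g\rho g^\dagger\rho)=d^{|S|}\operatorname{Tr}\rho_{S^c}^2 .$$
All summands are nonnegative. A random $k$-set contains a given $j$-set with probability $\binom kj/\binom nj$, which yields (1). Both sequences in (1) are nondecreasing in $k$, so $p_{k\pm1}\le dp_k$. ∎

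**Lemma 2** ([4]). *Let $\rho$ be the reduction of a Haar-random pure state on $(\mathbb C^d)^{\otimes n}\otimes\mathbb C^K$ to the first $n$ parties. Then*
$$\mathbb E\,p_k=\frac{d^k+Kd^{n-k}}{Kd^n+1}.$$

For a prime power $d$, equip $\mathbb F_Q^n$ with the Hermitian form $\sum_i x_iy_i^d$. The following facts are standard.

**Lemma 3** ([15], [16]). *Let $n=2m$.*

*(a) The space $\mathbb F_Q^l$ has $N_l=(d^l-(-1)^l)(d^{l-1}+(-1)^l)$ nonzero isotropic vectors, and the unitary group acts transitively on them. Hermitian self-dual codes $C\subset\mathbb F_Q^n$ exist and have $d^n$ words.*

*(b) Each such code defines a pure stabilizer state whose stabilizer group is in support-preserving bijection with $C$. If $C_S$ is the subcode supported in $S$, then $d^{|S|}\rho_S$ is $|C_S|$ times a projection.*

## III. Minimum Average Purity

**Theorem 1** (Purity inequality). *For every density operator $\rho$ on $(\mathbb C^d)^{\otimes n}$ and every $0\le k\le n$,*
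$$p_k\ge(1-0.84^{h})\big(d^{-k}+d^{k-n}\operatorname{Tr}\rho^2\big),\qquad h=\Big\lfloor\frac{\min(k,n-k)}{216\,d^2}\Big\rfloor. \tag{2}$$

*Proof:* See Appendix A. ∎

**Remark 1.** Lemma 1 bounds $p_k$ below by the larger of $d^{-k}$ and $d^{k-n}\operatorname{Tr}\rho^2$. Theorem 1 replaces the maximum by the sum. A state of rank at most $K$ has $\operatorname{Tr}\rho^2\ge1/K$, and Lemma 2 supplies one with $p_k\le d^{-k}+d^{k-n}/K$. Thus random states are optimal at every rank, up to the factor $1-0.84^h$.

**Corollary 1** (Asymptotic frustration). *Fix $d$. Let $c_n=2$ for even $n$ and $c_n=1+1/d$ for odd $n$. Then*
$$d^{\lfloor n/2\rfloor}E_0(n,d)=c_n-e^{-\Theta(n)} .$$
*Moreover, the best Rényi-2 entropy that can be guaranteed on every balanced cut is*
$$\max_{\rho\text{ pure}}\ \min_{|S|=\lfloor n/2\rfloor}\big(-\ln\operatorname{Tr}\rho_S^2\big)=\lfloor n/2\rfloor\ln d-\ln c_n+o(1).$$

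*Proof:* Take $k=\lfloor n/2\rfloor$ and $K=1$. Theorem 1 and Lemma 2 give
$$c_n(1-0.84^h)\le d^kE_0\le c_n\Big(1-\frac1{d^n+1}\Big).$$
This proves the first claim and the upper bound in the second.

For the lower bound, the Hilbert–Schmidt norm $\|\rho_S\|_2$ is a 2-Lipschitz function of the state vector. By concentration on the sphere, for a Haar-random state it exceeds its mean by $d^{-n/3}$ with probability at most $2\exp(-cd^{n/3})$, where $c>0$ is absolute. Its mean is at most $(c_nd^{-k})^{1/2}$. A union bound over at most $2^n$ cuts finishes the proof. ∎

The constant in (2) is not optimized. For moderate $n$ the following bound is more useful.

**Proposition 1.** *For $n=2m\ge4$,*
$$d^mE_0\ge\frac{2Q}{Q+1}\cdot\frac{m+2}{m+Q+1}.$$

*Proof:* See Appendix B. ∎

The right side exceeds $1$ exactly when $n>2(d^2-1)$, which is the range excluded in [1].

## IV. Distance from AME States

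**Theorem 2** (Limits of approximation). *Let $n=2m\ge4$ and $\kappa=(Q\ln Q-Q+1)/(Q-1)^2$. Every pure state satisfies*
$$\bar\beta\ge\frac1{Q+1}-\frac2n, \tag{3}$$
$$\bar\varepsilon\ge\frac{Q-1}{Q(Q+7)}-\frac2n, \tag{4}$$
$$\bar\delta\ge\max\Big\{2\bar\varepsilon^{\,2},\ \kappa\Big(\frac{Q-1}{Q+1}-5\sqrt\kappa-\frac{2Q}n\Big)\Big\}. \tag{5}$$

*Proof:* See Appendix B. ∎

**Remark 2.** For each fixed $d$, all three quantities stay bounded away from zero as $n\to\infty$. Hence AME states cannot be approximated, even when a vanishing fraction of the cuts is ignored. No stabilizer structure is assumed.

## V. State Design Based on Self-Dual Codes

The matching states come from the usual averaging argument over codes. Linear independence over a finite field plays a similar role in the Turán constructions of Ellis, Ivan and Leader [17].

**Theorem 3** (Achievability). *Let $d$ be a prime power, $n=2m\ge4$ and $a=1+d^{1-m}$. There is a stabilizer state with*
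$$d^mp_m\le1+a,\qquad\bar\beta\le\frac a{Q-1},\qquad\bar\varepsilon\le\frac aQ,\qquad\bar\delta\le\frac{a\ln Q}{Q-1}.$$

*Proof:* Choose a Hermitian self-dual code $C$ uniformly. By Lemma 3(a), it contains a given nonzero isotropic vector with probability $(d^n-1)/N_n=1/(d^{n-1}+1)$. For $|S|=m$ this gives
$$\mathbb E_C\big(|C_S|-1\big)=\frac{N_m}{d^{2m-1}+1}\le a .$$
Fix a code with $\mathbb E_S(|C_S|-1)\le a$, and write $|C_S|=Q^r$. By Lemma 3(b),
$$d^m\operatorname{Tr}\rho_S^2=Q^r,\qquad\varepsilon(S)=1-Q^{-r},\qquad\delta(S)=r\ln Q .$$
The purity bound follows at once. For integers $r\ge0$, each of $\mathbf 1_{r>0}$, $1-Q^{-r}$ and $r\ln Q$ is at most $(Q^r-1)/(Q-1)$ times its value at $r=1$. Averaging over $S$ gives the other bounds. ∎

**Corollary 2.** *Uniformly over prime powers $d$ and even $n\ge d^4$,*
$$\beta^*=\frac1{d^2}+O(d^{-4}),\qquad\varepsilon^*=\frac1{d^2}+O(d^{-4}),\qquad\delta^*=\frac{2\ln d+O(1)}{d^2}.$$

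*Proof:* Combine Theorems 2 and 3, using $\kappa=(\ln Q+O(1))/Q$ and $\kappa^{3/2}=O(1/Q)$. ∎

**Remark 3.** The entropy deficit of a Haar-random state tends to $1/2$ [5], whereas $\ln Q/(Q-1)<0.463$. Haar-random states are therefore asymptotically optimal for purity. For prime powers $d$, including qubits, they are not optimal for average von Neumann entropy.

## VI. Numerical Evaluation

The table evaluates Theorems 2 and 3 as $n\to\infty$ through even values. Endpoints are rounded outward.

| $d$ | Range for $\beta^*$ | Range for $\varepsilon^*$ | Upper bound on $\delta^*$ |
|---|---|---|---|
| 2 | 0.200 to 0.334 | 0.068 to 0.250 | 0.463 |
| 3 | 0.100 to 0.125 | 0.055 to 0.112 | 0.275 |
| 5 | 0.0384 to 0.0417 | 0.0300 to 0.0400 | 0.135 |
| 16 | 0.00389 to 0.00393 | 0.00378 to 0.00391 | 0.0218 |

For qubits, the largest possible fraction of maximally mixed balanced cuts lies asymptotically between $2/3$ and $4/5$.

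## VII. Conclusion and Future Works

We determined the asymptotic minimum of the average purity for every local dimension and found that it equals the Haar value. For large prime-power dimensions, we also found the leading-order cost of approximating an AME state.

The exact limits of $\beta^*$, $\varepsilon^*$ and $\delta^*$ at fixed $d$ are not determined here, and Theorem 3 does not cover dimensions that are not prime powers. We also do not know whether Haar-random states asymptotically minimize the average of $\operatorname{Tr}\rho_S^\ell$ for integers $\ell\ge3$.

## Appendix A: The Proof of Theorem 1

We split $p_k$ between its two expansions in (1) with a smooth cutoff, in the manner of an approximate functional equation in number theory. The cutoff is the maximally flat filter polynomial of Herrmann and Daubechies [18].

The case $h=0$ is trivial. Assume $h\ge1$, put $\theta=0.84^h$, and note that $\min(k,n-k)\ge216Qh$.

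### A. The Splitting Identity

Let $z=(1+t)/d$. On polynomials in $t$ of degree at most $n$, define linear functionals by $\Lambda(t^j)=\alpha_j$ and $\Lambda'(t^j)=\alpha'_j$. By (1),
$$\Lambda(z^l)=p_l,\qquad\Lambda'(z^l)=p_{n-l}.$$

Set $R=2d$, $U=R-1/R$ and $v=\frac12+\frac{z-1/z}{2U}$, so that
$$v=\frac{(z+R)(z-1/R)}{2Uz},\qquad1-v=\frac{(R-z)(z+1/R)}{2Uz}. \tag{6}$$
Define
$$\chi(z)=(1-v)^h\sum_{i=0}^{h-1}\binom{h-1+i}{i}v^i .$$
This is a Laurent polynomial involving only $z^x$ with $|x|<2h$.

For $v\in[0,1]$, it is the probability that a coin with success probability $v$ shows $h$ failures before $h$ successes. The substitution $z\mapsto1/z$ exchanges $v$ and $1-v$. Hence $\chi(z)+\chi(1/z)=1$ identically. Since $\Lambda(z^{k-x})=\Lambda'(z^{n-k+x})$, we obtain
$$p_k=\Lambda(z^k\chi)+\Lambda'(z^{n-k}\chi). \tag{7}$$

At $z=1/d$ we have $v=\frac12-\frac{Q-1}{4Q-1}\in(0.25,0.3]$. Therefore
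$$1-\chi(1/d)=\mathbb P\big(\mathrm{Bin}(2h-1,v)\ge h\big)\le4^{h-1}v^h(1-v)^{h-1}\le\theta/2 .$$
It follows that
$$[t^0](z^k\chi)\ge(1-\theta/2)\,d^{-k}. \tag{8}$$

### B. Positivity of the Low Coefficients

Put $J=(k-9h)\big(1-\frac2{3Q}\big)$. We claim that
$$[t^j](z^k\chi)\ge0\quad\text{for all }j\le J. \tag{9}$$

Let $T=2Q-1$ and $M=k-2h$. Then $R-z=(T-t)/d$, while $z$, $z+R$ and $z\pm1/R$ have nonnegative coefficients in $t$. By (6), $z^k\chi$ is the product of a polynomial with nonnegative coefficients and
$$F(t)=(T-t)^h(1+t)^M=\sum_jf_jt^j .$$
It suffices to show that $f_j>0$ for $j\le J$.

Comparing coefficients in $(T-t)(1+t)F'=[M(T-t)-h(1+t)]F$ gives the Krawtchouk-type recurrence
$$T(j+1)f_{j+1}=[T(M-j)+j-h]f_j-(M+h-j+1)f_{j-1}.$$
Let $r=3Q/2-1$. Suppose that $j\le J$, $f_j>0$ and $f_{j-1}\le rf_j$. This holds for $j=0$, with $f_{-1}=0$. Since $j\le M$, the recurrence yields
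$$T(j+1)\Big(\frac{f_{j+1}}{f_j}-\frac1r\Big)\ge(T-r)\Big(M-j-\frac jr\Big)-(r+1)h-r-\frac Tr .$$
Here $T-r=Q/2$, $r+1=3Q/2$ and $r+T/r\le2Qh$. The right side is thus at least
$$\frac Q2\Big(k-9h-j\,\frac{r+1}r\Big),$$
which is nonnegative because $j\le J$. Hence $f_{j+1}\ge f_j/r>0$, and induction proves (9).

### C. Evaluation of the Tail

In (6), replace $R-z$ by $R+z$ and $z-1/R$ by $z+1/R$. Each replacement dominates the absolute values of the coefficients in $t$. Consequently $|[t^j](z^k\chi)|$ is at most the corresponding coefficient of
$$z^k\sum_{i=0}^{h-1}\binom{h-1+i}{i}G^{h+i}=\sum_{|x|<2h}\gamma_xz^{k+x},\qquad G=\frac{z+z^{-1}+R+R^{-1}}{2U},$$
where $\gamma_x\ge0$.

The norm $\|\sum_xa_xz^x\|=\sum_x|a_x|d^{|x|}$ is submultiplicative, and $\|G\|=\frac{8Q+1}{8Q-2}\le1.1$. Therefore
$$\sum_x\gamma_xd^{|x|}\le\binom{2h-1}{h}1.1^{2h}\le\frac{5^h}4. \tag{10}$$

Let $l=k+x$ with $|x|<2h$, and let $y=7h$. Then $l+y\le k+9h\le n$. Also
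$$1-\frac J{k+9h}\le\frac2{3Q}+\frac{18h}k\le\frac3{4Q}.$$
For $J<j\le l$ this gives
$$\binom lj=\binom{l+y}j\prod_{s=1}^y\Big(1-\frac j{l+s}\Big)\le\Big(\frac3{4Q}\Big)^y\binom{l+y}j .$$
Using both parts of Lemma 1,
$$\sum_{j>J}\alpha_j[t^j]z^l\le\Big(\frac3{4Q}\Big)^yd^{\,y}p_{l+y}\le\Big(\frac34\Big)^yd^{|x|}p_k .$$
Together with (10) and $5(3/4)^7<0.84$, this shows that
$$\sum_{j>J}\alpha_j\big|[t^j](z^k\chi)\big|\le\frac\theta4\,p_k. \tag{11}$$

By (8), (9) and (11),
$$\Lambda(z^k\chi)\ge(1-\theta/2)d^{-k}-\theta p_k/4 .$$
The same argument applies to $\Lambda'$ with $n-k$ in place of $k$, because the reversed sequence $(p_{n-l})_l$ obeys the same growth bound. It gives
$$\Lambda'(z^{n-k}\chi)\ge(1-\theta/2)d^{k-n}\operatorname{Tr}\rho^2-\theta p_k/4 .$$
Substituting both bounds into (7) and using $(1-\theta/2)/(1+\theta/2)\ge1-\theta$ proves (2). ∎

## Appendix B: The Proofs of Proposition 1 and Theorem 2

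The argument is a stable form of the quantum Hamming bound [19], applied to a set slightly larger than half of the system.

### A. A Second-Moment Inequality

Fix a set $B$ of $m+2$ parties and let $L=B^c$. All operators below act on $B$.

For $i\in B$, let $\mathcal E_i$ be the average of the conjugations by the $Q$ Weyl operators at site $i$. These maps are positive, unital and trace preserving. They are also commuting orthogonal projections for the inner product $\tau(Y^\dagger Y')$. For $i\ne j$ put
$$X=d^{m+2}\rho_B,\qquad X_i=\mathcal E_iX,\qquad X_{ij}=\mathcal E_i\mathcal E_jX .$$
Then $X_i=d^{m+1}\rho_{B\setminus\{i\}}\otimes I$ and $X_{ij}=d^m\rho_{B\setminus\{i,j\}}\otimes I$. If Hermitian operators $Y_i,Y_j$ are fixed by $\mathcal E_i,\mathcal E_j$ respectively, then
$$\tau(Y_iY_j)=\tau\big((\mathcal E_jY_i)(\mathcal E_iY_j)\big). \tag{12}$$
In particular, $\tau(X_iX_j)=\tau(X_{ij}^2)$.

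Since the global state is pure, $X$ has rank at most $d^{m-2}$. Choose a projection $P$ with $PX=X$ and $\tau(P)=Q^{-2}$. Set
$$w=\frac Q{Q+1},\qquad V=w(I+QP).$$
Then $\tau(V^2)=2w$. Expanding $\tau((Y-V)^2)\ge0$ shows that every Hermitian $Y$ satisfies
$$\tau(Y^2)\ge2w\big(\tau(Y)+Q\tau(PY)-1\big). \tag{13}$$

We have $\tau(X_i)=1$. Also $X_i\succeq X/Q$, so $Q\tau(PX_i)\ge1$. Thus, for every nonempty $A\subseteq B$,
$$\tau\Big[\Big(\frac1{|A|}\sum_{i\in A}X_i\Big)^2\Big]\ge2w. \tag{14}$$

### B. Purity and Exactly Mixed Cuts

Take $A=B$ in (14) and average over $B$. Lemma 1 gives
$$2w\le\frac{d^{m+1}p_{m+1}+(m+1)d^mp_m}{m+2}\le\frac{Q+m+1}{m+2}\,d^mp_m .$$
This is Proposition 1.

Next, join $i,j\in B$ by an edge when $\rho_{B\setminus\{i,j\}}$ is maximally mixed. For such an edge, $\tau(X_iX_j)=1$. The complementary reduction $\rho_{L\cup\{i,j\}}$ is also maximally mixed, and hence so is $\rho_{L\cup\{i\}}$. Therefore $\tau(X_i^2)=Q$.

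Applying (14) to a clique of size $s\ge2$ gives $1+(Q-1)/s\ge2w$, that is, $s\le Q+1$. By Turán's theorem, the graph has at most $w(m+2)^2/2$ edges. Averaging over $B$ yields
$$1-\bar\beta\le w\,\frac{m+2}{m+1},$$
which implies (3).

### C. Truncation

Let $Z_i=X_i\wedge Q$, which is fixed by $\mathcal E_i$. Write $\varepsilon_i=\varepsilon(L\cup\{i\})$.

Let $\lambda$ run over the $d^{m-1}$ eigenvalues of $\rho_{L\cup\{i\}}$. Apart from additional zeros, the eigenvalues of $X_i$ are the numbers $d^{m+1}\lambda$, each with $\tau$-weight $d^{-m-1}$. Hence
$$\tau(Z_i)=1-\sum_\lambda(\lambda-d^{1-m})_+=1-\varepsilon_i,$$
$$\tau(XZ_i)=\tau(X_iZ_i)=Q-d^{m+1}\sum_\lambda\lambda\,(d^{1-m}-\lambda)_+\ge Q(1-\varepsilon_i).$$
In the same way, $\tau[(X-Q^2)_+]=\varepsilon(L)$.

Now $Q^2P\succeq X-(X-Q^2)_+$ and $0\preceq Z_i\preceq QI$. It follows that
$$Q\tau(PZ_i)\ge1-\varepsilon_i-\varepsilon(L).$$
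Apply (13) to $\bar Z=\frac1{m+2}\sum_{i\in B}Z_i$ and average over $B$. By monotonicity, the averages of $\varepsilon_i$ and $\varepsilon(L)$ are at most $\bar\varepsilon$. Therefore
$$\mathbb E_B\,\tau(\bar Z^2)\ge2w(1-3\bar\varepsilon). \tag{15}$$

For an upper bound, put $W_{ij}=\mathcal E_jZ_i$ and $u(x)=x(x-1)_+$. We have
$$0\preceq W_{ij}\preceq X_{ij},\qquad W_{ij}\preceq QI,\qquad\tau(W_{ij})\le1 .$$
By Weyl's monotonicity principle, the ordered eigenvalues of $W_{ij}$ are at most those of $X_{ij}\wedge Q$. On $[0,\infty)$ the function $u$ is nondecreasing and $x^2\le x+u(x)$. Using (12),
$$\tau(Z_iZ_j)\le\tfrac12\tau(W_{ij}^2+W_{ji}^2)\le1+\tau\big[u(X_{ij}\wedge Q)\big].$$
The diagonal terms satisfy $\tau(Z_i^2)\le Q$.

For uniform $B$ and distinct uniform $i,j\in B$, the set $S=B\setminus\{i,j\}$ is a uniform $m$-subset. Writing $Y_S=d^m\rho_S$, we conclude from (15) that
$$\mathbb E_S\,\tau\big[u(Y_S\wedge Q)\big]\ge\frac{Q-1}{Q+1}-6w\bar\varepsilon-\frac Q{m+2}. \tag{16}$$

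### D. Trace Distance and Entropy

We have $u(x\wedge Q)\le Q(x-1)_+$ and $\tau[(Y_S-1)_+]=\varepsilon(S)$. Hence (16) gives
$$\frac{Q(Q+7)}{Q+1}\,\bar\varepsilon\ge\frac{Q-1}{Q+1}-\frac Q{m+2},$$
which implies (4).

For the entropy, let $\varphi(x)=x\ln x-x+1\ge0$, so that $\delta(S)=\tau[\varphi(Y_S)]$. The ratio
$$\frac{\varphi(x)}{(x-1)^2}=\int_0^1\frac{1-s}{1+s(x-1)}\,ds$$
is decreasing, and $\varphi$ is increasing on $[1,\infty)$. Thus, for all $x\ge0$,
$$\frac{\varphi(x)}\kappa\ge\big((x\wedge Q)-1\big)_+^2\ge u(x\wedge Q)-(x-1)_+ .$$
With (16), this gives
$$\frac{\bar\delta}\kappa\ge\frac{Q-1}{Q+1}-7\bar\varepsilon-\frac{2Q}n .$$

Pinsker's and Jensen's inequalities give $\bar\delta\ge2\bar\varepsilon^{\,2}$. If $\bar\delta\le\kappa$, then $7\bar\varepsilon\le5\sqrt\kappa$, and (5) follows. If $\bar\delta>\kappa$, the second bound in (5) is immediate. ∎
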